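# Sharp Measurements Suffice to Explain the Quantum Limits of Genuine $n$-Body Nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum bounds on genuine $n$-body nonlocality have been derived from three axioms about sharp measurements, supplemented by a compatibility assumption and an auxiliary experiment that attains a quantum maximum. We prove that the three axioms suffice. They also imply macroscopic locality in every bipartite Bell scenario, and hence the exact quantum bound of every bipartite correlation inequality. Finally, they imply information causality, which answers a question of Chiribella and Yuan. As a result, they rule out correlations that the exclusivity principle cannot rule out, even with the help of quantum experiments.

---

*Introduction.—*Quantum theory (QT) predicts correlations that have no local explanation [1]. For $n$ parties, some of them remain unexplained even if the parties split into two groups with unrestricted communication inside each group [2–4]. The inequalities that detect this genuine $n$-body nonlocality are violated in QT by a factor of at most $\sqrt2$, whereas no-signaling allows a factor of 2. For $n=2$, this is the gap between Tsirelson's bound [5] and the Popescu-Rohrlich box [6]. One would like to know which physical facts enforce the smaller value.

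Two programs address this question. The black box program postulates constraints on input-output statistics, such as information causality (IC) [7] and macroscopic locality (ML) [8]. IC accounts for the $n$-body bounds [9], and a generalized version of it gives all quantum correlators of the simplest Bell scenario [10].

The sharp measurement program instead makes assumptions about measurements in general probabilistic theories (GPTs). Chiribella and Yuan [11] call a measurement *sharp* if it has a repeatable implementation that disturbs no measurement compatible with it. They propose three axioms:

(i) Any measurement is obtained from a sharp one acting on the system together with an independently prepared environment.

(ii) Sharp measurements performed in parallel form a sharp measurement.

(iii) Joining outcomes of a sharp measurement leaves it sharp.

These axioms imply the exclusivity (E) principle: the probabilities of pairwise exclusive events add up to at most 1 [11–13]. Applied to two copies of an experiment, the E principle bounds the Clauser-Horne-Shimony-Holt expression by about $2.883$ instead of $2\sqrt2$. Whether more copies close the gap is not known [13,14].

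Derivations of the exact bounds within this program have therefore used additional input. Cabello [15,16] obtained them for all $n$ by adding assumption (iv), that certain parity measurements on two systems are compatible. The argument of Ref. [16] also pairs the experiment with a second one that attains the quantum maximum for the complementary exclusivity graph. Other derivations assume that the quantum correlations of complementary graphs exist [17–19], or invoke the maximality of the set of realizable correlations [20]. Chiribella and Yuan left open whether IC follows from their axioms [11].

In this Letter we show that axioms (i)–(iii) alone give the exact $n$-body bounds, and that they imply both ML and IC. We do not go through the E principle. Instead, we show that the axioms allow a sum over many systems to be read out with little disturbance to any one of them.

In QT, this property of macroscopic observables is well known [21]. Outside QT, related properties have been postulated. Rohrlich and Gisin [22] require macroscopic observables to be jointly measurable. Wakakuwa [23] postulates a gentle measurement principle and derives IC from it by sequential decoding, which is the closest precedent for our Theorem 2. Here the required gentleness is proved from the axioms. We also borrow the weak-signal expansion of Refs. [10,24].

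*Maximum quantum violation of the $n$-body inequalities.—*Party $i$ chooses a setting $x_i\in\{0,1\}$ and obtains an outcome $\pm1$. Let $C(x)$ be the mean product of the $n$ outcomes, let $|x|=\sum_i x_i$, and let $\nu_k=(-1)^{k(k-1)/2}$. The inequalities of Refs. [3,4], with their quantum bounds, are

$$
S_n=\sum_{x\in\{0,1\}^n}\nu_{|x|}\,C(x)\;\overset{\rm H}{\le}\;2^{n-1}\;\overset{\rm QT}{\le}\;\sqrt2\times2^{n-1}.
\tag{1}
$$

Here H refers to hybrid models, in which the parties split into two groups. The quantum bound is attained with Greenberger-Horne-Zeilinger states. Since QT satisfies (i)–(iii) [11], no smaller bound can follow from the axioms. Our task is to show that no theory satisfying them exceeds it.

*Framework.—*We use the framework of Ref. [11]. Systems can be prepared independently. Operations can be performed in parallel or in sequence, and can be chosen according to earlier outcomes or classical random variables. The statistics of an outcome do not depend on later choices or on choices made on other systems. Conditioning on an outcome gives a state. We assume neither finite dimension nor local tomography.

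A measurement is a finite list of effects that sum to the unit effect $\mathbf 1$. Two measurements are compatible if both are coarse grainings of a third. Let an implementation of a sharp measurement act as the transformation $T$ when its outcome is ignored. Minimal disturbance means that

$$
e\circ T=e
\tag{2}
$$

for every effect $e$ of every compatible measurement. We will not need repeatability.

An *observable* $F$ is a measurement with a real value attached to each outcome. We write $w(F)$ for its largest value minus its smallest, and we also use $F$ for the functional that gives its mean. Inequalities between functionals are meant to hold in all states. The symbols $\mathbb E$ and $\mathbb E_0$ denote expectations under distributions $P$ and $P_0$. Logarithms are natural.

*Explanation of the quantum bounds.—*Let $X^1,\dots,X^M$ be observables of $M$ different systems, and let $\Delta>0$. Draw $u$ uniformly from $[0,1)$ and define

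$$
h=\Delta\Big\lfloor u+\frac1\Delta\sum_{j=1}^M X^j\Big\rfloor .
\tag{3}
$$

By (i), each $X^j$ can be made sharp by attaching a fresh environment. By (ii) and (iii), the measurement of $h$ is then sharp for every $u$. We implement it with minimal disturbance and discard the environments. We call this procedure a *readout* of $\sum_jX^j$ with resolution $\Delta$.

Only finitely many coarse grainings can occur, and we fix one implementation for each. Averages over $u$, or over random values attached to the outcomes, are therefore well defined. Different readouts always use independent $u$'s.

A readout has two elementary properties.

(a) The joint distribution of $h$ with anything recorded earlier, or on other systems, is the same as if the $X^j$ were measured individually and $h$ were computed from Eq. (3). We call the outcomes of these individual measurements *virtual outcomes*.

(b) For given virtual outcomes, $h$ differs from their sum by less than $\Delta$, and its average over $u$ equals their sum.

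The axioms enter the rest of the Letter only through the following lemma.

*Lemma 1.—*Take any state of the $M$ systems and any observable $F$ of system $j$. On average over $u$ and $h$, a readout changes the mean of $F$ by at most

$$
w(F)\,w(X^j)/\Delta .
\tag{4}
$$

*Proof.—*Include each environment in its system, and fix $u$. Call a string of outcomes of the other $M-1$ observables *critical* if, given that string, $h$ still depends on the outcome of $X^j$. Let $d$ be the sum of the effects of the critical strings.

Consider the following measurement. First measure all $X^k$ with $k\ne j$. If the resulting string is critical, measure $X^j$ on system $j$. Otherwise, measure $F$.

Every outcome of this measurement determines $h$, and joining its outcomes accordingly gives the measurement of $h$. The two are thus compatible. Applying Eq. (2) and summing over outcomes gives

$$
[F\otimes(\mathbf 1-d)]\circ T=F\otimes(\mathbf 1-d),\qquad
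(\mathbf 1\otimes d)\circ T=\mathbf 1\otimes d .
\tag{5}
$$

Therefore,

$$
(F\otimes\mathbf 1)\circ T-F\otimes\mathbf 1=(F\otimes d)\circ T-F\otimes d .
\tag{6}
$$

We may shift $F$ so that its values lie in $[0,w(F)]$. By the second identity in Eq. (5), both terms on the right of Eq. (6) then lie between $0$ and $w(F)\,\mathbf 1\otimes d$. The change in the mean of $F$ is thus at most $w(F)$ times the initial probability of a critical string.

As the outcome of $X^j$ varies, the argument of the floor in Eq. (3) ranges within an interval of length $w(X^j)/\Delta$. A string is critical only if this interval contains an integer. For each fixed string, this has probability at most $w(X^j)/\Delta$ over $u$. Averaging over $u$ proves the claim. ∎

Since Lemma 1 holds in every state, the errors of successive readouts simply add. The next lemma uses this to combine measurements that may be incompatible.

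Suppose that a classical record $R$ determines the state $\omega_R$ of a system. Let $P$ and $P_0$ be two distributions of $R$, and let $K_0,\dots,K_N$ be functions of $R$. Write $K_{<i}=(K_0,\dots,K_{i-1})$. For each $i=1,\dots,N$, choose a measurement as a function of $K_{<i}$, and assign a real *score* $\ell_i(K_{<i},K_i,y)$ to its outcome $y$. We assume that $\max_y|\ell_i|$ is square integrable under $P$. By $\mathbb E\,\ell_i$ we mean the average score when only the $i$th measurement is performed.

*Lemma 2.—*Suppose that the following hold under $P_0$.

(A) The average of $\omega_R$ conditioned on $K_0,\dots,K_N$ is a fixed state $\omega$.

(B) $\mathbb E_0\big[e^{\ell_i(K_{<i},K_i,y)}\,\big|\,K_{<i}\big]\le1$ for every $i$ and every fixed $y$.

Then

$$
\sum_{i=1}^N\mathbb E\,\ell_i\le D(P\|P_0),
\tag{7}
$$

where $D$ is the classical relative entropy.

*Proof.—*Take $m$ independent repetitions of the record and the system. For $i=1,\dots,N$ in turn, make a readout with resolution $\Delta$ of the sum of the $m$ scores $\ell_i$. Call the result $h_i$, and let $H=\sum_ih_i$.

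First let the records be distributed according to $P$. For fixed records, each score is an observable of a single system. Property (b) and Lemma 1 give

$$
\mathbb E\,H\ge m\sum_i\mathbb E\,\ell_i-\frac{cm}{\Delta},
\tag{8}
$$

where $c=\sum_{k<i}\mathbb E[w(\ell_k)w(\ell_i)]$ is finite.

Now let the records be distributed according to $P_0$. The readouts depend on the records only through the $K$'s. By (A), we may therefore take the initial state to be $\omega^{\otimes m}$, independently of the $K$'s.

The first $i-1$ readouts depend only on the values of $K_{<i}$. So do the measurements that define the virtual outcomes of the $i$th readout. Hence, given the values of $K_{<i}$, further conditioning on $h_1,\dots,h_{i-1}$ and on these virtual outcomes does not affect the $m$ variables $K_i$. They remain independent, with their original conditional distributions. Properties (a) and (b) and condition (B) now give

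$$
\mathbb E_0\,e^{h_1+\dots+h_i}\le e^{\Delta}\,\mathbb E_0\,e^{h_1+\dots+h_{i-1}},
\tag{9}
$$

so $\mathbb E_0e^H\le e^{N\Delta}$.

The distribution of the readouts given the records is the same in the two experiments. Their relative entropy is therefore $mD(P\|P_0)$. Jensen's inequality, in the Donsker-Varadhan form, gives

$$
\mathbb E\,H\le mD(P\|P_0)+\ln\mathbb E_0e^H\le mD(P\|P_0)+N\Delta .
\tag{10}
$$

Combine Eqs. (8) and (10), set $\Delta=\sqrt m$, divide by $m$, and let $m\to\infty$. ∎

We can now state the main result.

*Theorem 1.—*In any GPT satisfying (i)–(iii), let Alice and Bob share any state. Let $X_1,\dots,X_r$ be observables of Alice and $Y_1,\dots,Y_r$ observables of Bob, not necessarily compatible or sharp. Then, for every real $r\times r$ matrix $U$ of operator norm at most 1,

$$
2\sum_{i,l}U_{il}\langle X_iY_l\rangle\le\sum_i\langle X_i^2\rangle+\sum_l\langle Y_l^2\rangle .
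\tag{11}
$$

*Proof.—*By the singular value decomposition, $U$ is a convex combination of orthogonal matrices. We may thus assume that it is orthogonal.

Take $M$ copies of the state, labeled by $j$. Draw independent standard Gaussian numbers $s_i^j$. For $i=1,\dots,r$ in turn, Alice makes a readout of $\sum_js_i^jX_i^j$ with resolution $\Delta=M^{1/4}$ and obtains $g_i$. The record $R$ consists of the $s$'s, the $u$'s, and the $g$'s. Let $P_0$ be its distribution, and let $\omega_R$ be the conditional state of Bob's $M$ systems. Define

$$
G=\sum_ig_i,\qquad K_l^j=\sum_iU_{il}s_i^j,\qquad V_l=\sum_jK_l^jY_l^j .
\tag{12}
$$

In any expression containing $V_l$, Bob measures $Y_l$ on each of his systems.

We first compute some moments. Let $\tilde X_i^j$ be the virtual outcome of $X_i$ on copy $j$ at the $i$th readout. The vector $s_i$ is independent of the collection formed by these virtual outcomes, the earlier readouts, the vectors $s_k$ with $k\neq i$, and Bob's outcomes. Averaging over $u$ and $s_i$, and using (a) and (b), we obtain

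$$
\begin{aligned}
&\mathbb E_0\,g_i=0,\qquad \mathbb E_0[g_ig_k]=0\quad(k<i),\\
&\mathbb E_0\,g_i^2\le\sum_j\mathbb E_0(\tilde X_i^j)^2+\Delta^2,\\
&\mathbb E_0[g_is_k^jY_l^j]=\delta_{ik}\,\mathbb E_0[\tilde X_i^jY_l^j].
\end{aligned}
\tag{13}
$$

Apply Lemma 1 to each of the earlier readouts, starting from Alice's state conditioned on the outcome of $Y_l^j$. Since $\mathbb E_0|s_k^j|\le1$, we find

$$
\mathbb E_0(\tilde X_i^j)^2=\langle X_i^2\rangle+O(1/\Delta),\qquad
\mathbb E_0[\tilde X_i^jY_l^j]=\langle X_iY_l\rangle+O(1/\Delta),
\tag{14}
$$

with constants independent of $j$ and $M$. Consequently, $\mathbb E_0G=0$ and

$$
\begin{aligned}
\mathbb E_0G^2&\le M\sum_i\langle X_i^2\rangle+O(M^{3/4}),\\
\mathbb E_0[GV_l]&=M\sum_iU_{il}\langle X_iY_l\rangle+O(M^{3/4}).
\end{aligned}
\tag{15}
$$

Next we apply Lemma 2 to Bob's $M$ systems, regarded as one system. Take $K_0$ constant and $K_l=(K_l^1,\dots,K_l^M)$. For $\gamma>0$, set

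$$
dP=\frac{e^{\gamma G}}{\mathbb E_0e^{\gamma G}}\,dP_0,\qquad
\ell_l=\gamma V_l-\frac{\gamma^2}{2}\sum_j(Y_l^j)^2 .
\tag{16}
$$

Under $P_0$, Bob's state conditioned on the $s$'s is his reduced state, by no-signaling. This gives (A), and also $\mathbb E_0V_l=0$. Since $U$ is orthogonal, the $K_l^j$ are independent standard Gaussians under $P_0$. Hence (B) holds with equality.

For fixed $M$, the variables $|G|$ and $|V_l|$ are bounded by a constant times $1+\sum_{i,j}|s_i^j|$. All the required moments therefore exist, and we may expand in $\gamma$:

$$
\begin{aligned}
\mathbb E\,\ell_l&=\gamma^2\Big(\mathbb E_0[GV_l]-\frac M2\langle Y_l^2\rangle\Big)+O(\gamma^3),\\
D(P\|P_0)&=\frac{\gamma^2}{2}\,\mathbb E_0G^2+O(\gamma^3).
\end{aligned}
\tag{17}
$$

Insert these expansions in Eq. (7) and let $\gamma\to0$ at fixed $M$. This gives

$$
2\sum_l\mathbb E_0[GV_l]\le\mathbb E_0G^2+M\sum_l\langle Y_l^2\rangle .
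\tag{18}
$$

Finally, use Eq. (15), divide by $M$, and let $M\to\infty$. ∎

A distribution $p(a,b|x,y)$ satisfies ML if and only if it belongs to the first level of the Navascués-Pironio-Acín hierarchy [8,25]. This means that there are real vectors $\mathbf a_{a|x}$ and $\mathbf b_{b|y}$ such that

$$
\begin{aligned}
\mathbf a_{a|x}\cdot\mathbf b_{b|y}&=p(a,b|x,y),\\
\mathbf a_{a|x}\cdot\mathbf a_{a'|x}&=\delta_{aa'}\,p(a|x),\\
\mathbf b_{b|y}\cdot\mathbf b_{b'|y}&=\delta_{bb'}\,p(b|y).
\end{aligned}
\tag{19}
$$

The sums $\sum_a\mathbf a_{a|x}$ and $\sum_b\mathbf b_{b|y}$ are then automatically one and the same unit vector.

*Corollary 1.—*Under (i)–(iii), every bipartite distribution satisfies ML, for any finite numbers of settings and outcomes. For outcomes $\pm1$, the matrix of correlators can be reproduced in QT.

*Proof.—*We use a standard duality argument. Equation (19) specifies some entries of a symmetric matrix $\Gamma$, and the vectors exist if and only if $\Gamma$ has a positive semidefinite completion. The partial matrices with such a completion form a convex cone, which is closed because the diagonal is specified.

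Suppose that $\Gamma$ lies outside this cone. Then there is a positive semidefinite matrix $W$ that vanishes on the unspecified entries and satisfies $\operatorname{tr}(W\Gamma)<0$. Like any positive semidefinite block matrix, it can be written as

$$
W=\begin{pmatrix}W_A&-W_A^{1/2}UW_B^{1/2}\\-W_B^{1/2}U^TW_A^{1/2}&W_B\end{pmatrix},\qquad\|U\|\le1 .
\tag{20}
$$

The matrices $W_A$ and $W_B$ are block diagonal, with one block per setting, and so are their square roots. Each column of $W_A^{1/2}$ thus attaches values to the outcomes of a single measurement, and defines an observable $X_i$. The columns of $W_B^{1/2}$ likewise define observables $Y_l$. Add zero observables, if necessary, to make $U$ square. Then $\operatorname{tr}(W\Gamma)$ is the right side of Eq. (11) minus its left side, which contradicts Theorem 1.

For outcomes $\pm1$, the correlators are the inner products of the unit vectors $\mathbf a_x=\mathbf a_{+|x}-\mathbf a_{-|x}$ and $\mathbf b_y=\mathbf b_{+|y}-\mathbf b_{-|y}$. By Tsirelson's theorem [5], every matrix of inner products of unit vectors is a matrix of quantum correlators. ∎

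*Corollary 2.—*Under (i)–(iii), $S_n\le\sqrt2\times2^{n-1}$ for every $n\ge2$.

*Proof.—*Regard the first $n-1$ parties as Alice. Her setting is $x\in\{0,1\}^{n-1}$, and her outcome is the product of their outcomes. Using Corollary 1 and $\nu_{k+1}=(-1)^k\nu_k$, we have

$$
\begin{aligned}
S_n&=\sum_x\nu_{|x|}\,\mathbf a_x\cdot\big(\mathbf b_0+(-1)^{|x|}\mathbf b_1\big)\\
&\le2^{n-2}\big(\|\mathbf b_0+\mathbf b_1\|+\|\mathbf b_0-\mathbf b_1\|\big)\le2^{n-2}\times2\sqrt2 .
\end{aligned}
\tag{21}
$$

The last step uses $\|\mathbf b_0+\mathbf b_1\|^2+\|\mathbf b_0-\mathbf b_1\|^2=4$. ∎

This is the quantum bound in Eq. (1). The proof applies to any choice of signs in which changing one party's setting reverses the sign for exactly half of the settings of the others. It therefore also covers the expression written in Ref. [16]. More generally, any $n$-party correlation expression is bounded by its bipartite quantum maximum across any partition into two groups.

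*Information causality.—*Lemma 2 also gives constraints that go beyond ML. Suppose that Alice receives finite data $Z=(Z_1,\dots,Z_N)$, independent of the state she shares with Bob. She performs a measurement depending on $Z$ and produces a message $\mu$. The message passes through a classical channel, and Bob receives $\mu'$. When asked about $Z_i$, Bob obtains a guess $\beta_i$ from a measurement that may depend on $\mu'$ and on $Z_{<i}=(Z_1,\dots,Z_{i-1})$.

*Theorem 2.—*In any GPT satisfying (i)–(iii),

$$
\sum_{i=1}^NI(Z_i:\beta_i\,|\,Z_{<i})\le I(\mu:\mu'),
\tag{22}
$$

where $I$ is the Shannon mutual information. In particular, if the $Z_i$ are independent, then $\sum_iI(Z_i:\beta_i)$ is at most the length of the message. That is, IC holds.

*Proof.—*Let $R=(Z,\mu,\mu')$, with its actual distribution $P$. Let $\omega_R$ be Bob's state conditioned on $Z$ and $\mu$. Under $P_0$, draw $\mu'$ from its marginal distribution, independently of $(Z,\mu)$. Then $D(P\|P_0)=I(Z\mu:\mu')=I(\mu:\mu')$.

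Set $K_0=\mu'$ and $K_i=Z_i$. Condition (A) is no-signaling. For $0<\epsilon<1$, define

$$
\lambda_i=\frac{p(Z_i\,|\,\beta_i=y,Z_{<i})}{p(Z_i\,|\,Z_{<i})},\qquad
\ell_i=\ln[\epsilon+(1-\epsilon)\lambda_i],
\tag{23}
$$

where $p$ refers to the actual experiment and $\lambda_i=0$ whenever the ratio is undefined. Under $P_0$, the distribution of $Z_i$ given $K_{<i}$ is $p(Z_i|Z_{<i})$. Thus $\lambda_i$ has conditional mean at most 1 for each fixed $y$, and (B) holds. Moreover,

$$
\mathbb E\,\ell_i\ge I(Z_i:\beta_i|Z_{<i})+\ln(1-\epsilon).
\tag{24}
$$

Lemma 2 and the limit $\epsilon\to0$ give Eq. (22). For independent data, $I(Z_i:\beta_i|Z_{<i})\ge I(Z_i:\beta_i)$, which proves the last claim. ∎

Theorem 2 shows that the axioms are strictly stronger than the E principle, already at the level of Bell correlations. Almost quantum correlations [26] satisfy the E principle for any number of copies, and also jointly with any independent quantum experiment [27]. Das Bhowmik and Banik [28] have shown that some of them violate IC. Their example has binary outcomes and sufficiently many settings, with

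$$
p(0,0|x,y)=\frac{\delta_{xy}}{17},\qquad p(0|x)=p(0|y)=\frac{3}{17}.
\tag{25}
$$

By Theorem 2, no theory satisfying (i)–(iii) realizes this distribution.

*Conclusion.—*Axioms (i)–(iii) imply the quantum limits of genuine $n$-body nonlocality in Eq. (1) for every $n$. Neither assumption (iv) nor the existence of any quantum experiment is needed. The same axioms give the quantum bound of every bipartite correlation inequality, and they imply ML and IC as well as the E principle. These three principles, proposed independently within two different programs, are thus consequences of one set of assumptions about measurements.

Our results do not decide whether the E principle by itself implies Tsirelson's bound, since Lemma 1 uses the state left by a sharp measurement. Nor do they show that (i)–(iii) exclude every nonquantum distribution when marginals, or correlations among three or more separate parties, are taken into account. Both questions remain open.
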